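\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cF}{\mathcal F_{E_1,E_2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nr}{N}

\begin{document}

\title{A short proof of upper bounds for the number of primes at which two elliptic curves share a Frobenius field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1$ and $E_2$ be elliptic curves over a number field, without complex multiplication and not potentially isogenous. Cojocaru, Hinz, and Wang proved three upper bounds for the number of primes of norm at most $x$ at which the two curves have the same Frobenius field: one unconditional, one under the Generalized Riemann Hypothesis (GRH), and one under GRH, Artin holomorphy, and a pair correlation conjecture. We deduce all three from one observation: at such a prime, if it has degree one, Frobenius has at least $(\ell-1)/12$ fixed points on a Galois set made of two orbits of size less than $\ell^3$. The first two bounds then follow from the effective prime ideal theorem, in a stronger form. In particular, the exponent $6/7$ under GRH becomes $5/6$.
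\end{abstract}

\maketitle

\section{Introduction}

Let $E_1$ and $E_2$ be elliptic curves without complex multiplication over a number field $K$, and let $N_1$ and $N_2$ be the norms of their conductors. For a prime $\fp$ of $K$ at which $E_j$ has good reduction, write $a_\fp(E_j)$ for the Frobenius trace and $\pi_\fp(E_j)$ for a complex root of
\[
P_{E_j,\fp}(t):=t^2-a_\fp(E_j)\,t+\Nr(\fp).
\]
The field $\Q(\pi_\fp(E_j))$ is the \emph{Frobenius field} of $E_j$ at $\fp$. This paper is concerned with the function
\[
\cF(x):=\#\{\fp:\ \Nr(\fp)\le x,\ \Nr(\fp)\nmid N_1N_2,\ \Q(\pi_\fp(E_1))=\Q(\pi_\fp(E_2))\}.
\]

In \cite[Theorem 3]{KuPaRa16}, Kulkarni, Patankar, and Rajan prove that $\cF(x)=o(x/\log x)$ unless $E_1$ and $E_2$ are \emph{potentially isogenous}, that is, isogenous over $\overline K$. Several quantitative versions are known. An argument of Serre, sketched in \cite[p.~1174]{CoFoMu05}, gives the exponent $11/12$ under GRH, once the Frobenius fields $\Q(i)$ and $\Q(\sqrt{-3})$ are left out. For $K=\Q$, Baier and Patankar \cite{BaPa18} use the square sieve to obtain the exponent $29/30$ under GRH, as well as an unconditional bound. In \cite[Theorem 1]{CoHiWa24}, Cojocaru, Hinz, and Wang show, for any $K$, that $\cF(x)$ is at most a constant times
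\begin{equation}\label{CHW}
\frac{x(\log\log x)^{1/9}}{(\log x)^{19/18}},\qquad
\frac{x^{6/7}}{(\log x)^{5/7}},\qquad
x^{2/3}(\log x)^{1/3}.
\end{equation}
The first of these bounds is unconditional and the second assumes GRH. The third assumes GRH, Artin's Holomorphy Conjecture (AHC), and a Pair Correlation Conjecture (PCC). For lower bounds in the related problem of geometrically isogenous reductions, see \cite{DaFuWa26}.

Our purpose is to give a short proof of the following theorem, which contains all three bounds in (\ref{CHW}).

\begin{theorem}\label{main}
Let $E_1$ and $E_2$ be elliptic curves over a number field $K$. Assume that neither has complex multiplication and that they are not potentially isogenous. Then the following hold for all sufficiently large $x$, with implied constants depending only on $E_1$, $E_2$, and $K$.
\begin{enumerate}
\item[(i)] Unconditionally,
\[
\cF(x)\ll \frac{x(\log\log x)^{2/9}}{(\log x)^{10/9}}.
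\]
\item[(ii)] Under GRH,
\[
\cF(x)\ll \frac{x^{5/6}}{(\log x)^{1/3}}.
\]
\item[(iii)] Under GRH, AHC, and PCC,
\[
\cF(x)\ll x^{2/3}(\log x)^{1/3}.
\]
\end{enumerate}
\end{theorem}

The proof uses the Galois action on $\Hom(E_1[\ell],E_2[\ell])$ for a single prime $\ell\equiv1\pmod{12}$. If the Frobenius fields agree at a prime $\fp$ of degree one, then, up to a twelfth root of unity, Frobenius fixes at least $\ell-1$ homomorphisms of rank one or of determinant one. Hence there are $\gg\ell$ primes of norm $\Nr(\fp)$ above $\fp$ in one of two number fields of degree $O(\ell^3)$. It then suffices to count all the primes of these two fields.

\begin{remark}
The proof in \cite{CoHiWa24} first bounds the number of primes with $a_\fp(E_1)=\pm a_\fp(E_2)$, as a case of a theorem on linear relations between traces (which we neither use nor reprove). This requires counting several conjugation-stable sets of matrices. Under GRH, it also requires an average over $\ell$ and a smoothed Chebotarev theorem for a quotient of a Borel subgroup. The Frobenius fields $\Q(i)$ and $\Q(\sqrt{-3})$ are then handled separately, by adapting to $K$ the Lang--Trotter bounds of \cite{Zy15} and \cite{MuMuWo18}. None of these steps occurs here. The results that we quote, (A)--(D) in Section \ref{prelim}, are the open image theorem, the classical effective prime ideal theorem with and without GRH, and, for part (iii) only, the Chebotarev theorem of \cite{MuMuWo18} that is also used in \cite{CoHiWa24}.
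\end{remark}

\begin{remark}
Several of our ideas come from earlier work. That the two Frobenius roots differ by a unit is the starting point of Serre's argument and of \cite[Section 2]{CoHiWa24}. Counting primes in the fixed field of a subgroup goes back to Serre \cite{Se81} and to Murty, Murty, and Saradha \cite{MuMuSa88}, and our rank one matrices are a form of their passage to a Borel subgroup. In part (iii), the projective quotient and the size of $\ell$ are those of \cite{CoHiWa24}. What appears to be new is the use of the determinant one matrices alongside the rank one matrices, which lets one prime $\ell$ serve for all Frobenius fields at once.

For $K=\Q$, the bound in (ii) also follows from the methods of Wong \cite{Wo22} under a different hypothesis, the Riemann Hypothesis for Rankin--Selberg products of symmetric power $L$-functions; see \cite[Remark 2]{CoHiWa24}.
\end{remark}

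\begin{remark}
Proofs of GRH and AHC have been announced in recent preprints; see \cite{Li26} and the works cited there. We do not rely on them. Granting them, part (ii) is unconditional and supersedes part (i).
\end{remark}

\medskip
\noindent{\bf Notation}

\noindent$\bullet$
For a number field $L$, we write $\mathcal O_L$ for its ring of integers, $n_L$ for its degree over $\Q$, $d_L$ for its discriminant, and $\pi_L(x)$ for the number of its primes of norm at most $x$. A prime has \emph{degree one} if its norm is a rational prime.

\noindent$\bullet$
For a finite Galois extension $J/K$ with group $G$, we write $k(G)$ for the number of conjugacy classes of $G$. If $C\subseteq G$ is stable under conjugation, then $\pi_C(x,J/K)$ counts the primes of $K$ of norm at most $x$ that are unramified in $J$ and have Frobenius in $C$. We put $M(J/K):=2|G|\,|d_K|^{1/n_K}\prod p$, the product being over the rational primes below the primes of $K$ that ramify in $J$.

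\noindent$\bullet$
The hypotheses are those of \cite[Section 1]{CoHiWa24}. GRH is the Riemann Hypothesis for Dedekind zeta functions. AHC asserts that the Artin $L$-function of a non-trivial irreducible character is entire. PCC is the conjecture of \cite{MuMuWo18} on the pair correlation of the zeros of Artin $L$-functions. The last two enter only through estimate (D) below.

\noindent$\bullet$
For a rational prime $\ell$, we fix a basis of $E_j[\ell]$ and let $\rho_j:\Gal(\overline K/K)\to\GL_2(\F_\ell)$ be the resulting representation. The Weil pairing gives $\det\rho_1=\det\rho_2$. If $\fp\nmid\ell N_1N_2$, then $\rho_j$ is unramified at $\fp$, and $\rho_j(\Frob_\fp)$ has characteristic polynomial $P_{E_j,\fp}$ modulo $\ell$.

\noindent$\bullet$
Implied constants may depend on $E_1$, $E_2$, and $K$, and on nothing else.

\section{From equal Frobenius fields to fixed points of Frobenius}

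Let $\ell\equiv1\pmod{12}$ be a prime. Let $Y_0$ be the set of $2\times2$ matrices of rank one over $\F_\ell$, and let $Y_1:=\SL_2(\F_\ell)$. Since $\det\rho_1=\det\rho_2$, the group $\Gal(\overline K/K)$ acts on each of $Y_0$ and $Y_1$ by
\[
\sigma\cdot T:=\rho_2(\sigma)\,T\,\rho_1(\sigma)^{-1}.
\]
Call $T,T'\in Y_i$ equivalent if $T'=\zeta T$ for some $\zeta\in\F_\ell$ with $\zeta^{12}=1$, and let $X_i$ be the set of equivalence classes. The action descends to $X_0$ and $X_1$, and
\begin{equation}\label{sizes}
|X_0|=\frac{(\ell+1)^2(\ell-1)}{12}<\ell^3,\qquad |X_1|=\frac{\ell^3-\ell}{2}<\ell^3.
\end{equation}
We denote by $\Fix(\sigma)$ the number of fixed points of $\sigma$ on $X:=X_0\sqcup X_1$.

\begin{lemma}\label{linear}
If two $2\times2$ matrices $A$ and $B$ over $\F_\ell$ have a common eigenvalue $\lambda\in\overline\F_\ell$, then $BT=TA$ for at least $\ell-1$ matrices $T\in Y_0\cup Y_1$.
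\end{lemma}

\begin{proof}
If $\lambda\in\F_\ell$, choose a non-zero column vector $v$ and a non-zero row vector $w$ over $\F_\ell$ with $Bv=\lambda v$ and $wA=\lambda w$. The $\ell-1$ non-zero multiples $T$ of $vw$ lie in $Y_0$ and satisfy $BT=\lambda T=TA$.

If $\lambda\notin\F_\ell$, then $A$ and $B$ have the same irreducible characteristic polynomial, so $BT_0=T_0A$ for some $T_0\in\GL_2(\F_\ell)$. The algebra $\F_\ell[A]$ is a field with $\ell^2$ elements, on which the determinant is the norm to $\F_\ell$. It therefore contains $\ell+1$ elements $S$ with $\det S=(\det T_0)^{-1}$. The matrices $T=T_0S$ lie in $Y_1$ and satisfy $BT=T_0AS=TA$.
\end{proof}

\begin{lemma}\label{fixed}
Let $\fp\nmid\ell N_1N_2$ be a prime of $K$ of degree one such that $\Q(\pi_\fp(E_1))=\Q(\pi_\fp(E_2))$. Then $\Fix(\Frob_\fp)\ge(\ell-1)/12$.
\end{lemma}

\begin{proof}
Put $p:=\Nr(\fp)$, $\pi_j:=\pi_\fp(E_j)$, and $M_j:=\rho_j(\Frob_\fp)$. Since $p$ is not a square, Hasse's bound gives $a_\fp(E_j)^2<4p$, so the common Frobenius field $F$ is imaginary quadratic. In the factorizations
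\[
p\,\mathcal O_F=(\pi_1)(\overline{\pi}_1)=(\pi_2)(\overline{\pi}_2),
\]
each of the four factors has norm $p$ and so is prime. After replacing $\pi_2$ by $\overline\pi_2$ if necessary, we thus have $\pi_2=u\pi_1$ with $u\in\mathcal O_F^\times$. This unit group has order $2$, $4$, or $6$, so $u^{12}=1$.

Choose a ring homomorphism $\varphi:\mathcal O_F\to\overline\F_\ell$. Then $\varphi(\pi_j)$ is an eigenvalue of $M_j$. Moreover, $\zeta:=\varphi(u)$ satisfies $\zeta^{12}=1$, and hence lies in $\F_\ell$. Thus $\zeta M_1$ and $M_2$ are matrices over $\F_\ell$ with the common eigenvalue $\varphi(\pi_2)$. By Lemma \ref{linear}, at least $\ell-1$ matrices $T\in Y_0\cup Y_1$ satisfy $M_2TM_1^{-1}=\zeta T$. Their classes in $X$ are fixed by $\Frob_\fp$, and a class has at most $12$ elements.
\end{proof}

Now set
\[
\mathcal R_\ell(x):=\#\{\fp:\ \Nr(\fp)\le x,\ \fp\nmid\ell N_1N_2,\ \Fix(\Frob_\fp)\ge(\ell-1)/12\}.
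\]
At most $n_Kx^{1/2}$ primes of norm at most $x$ have degree greater than one, and at most $n_K$ primes divide $\ell$. Lemma \ref{fixed} therefore gives
\begin{equation}\label{reduction}
\cF(x)\le\mathcal R_\ell(x)+n_K(x^{1/2}+1).
\end{equation}

\section{Elliptic curves with equal Frobenius fields}

In this section we prove Theorem \ref{main}, whose hypotheses we assume throughout.

\subsection{Preliminaries}\label{prelim}

We quote four published results.

\begin{enumerate}
\item[(A)] For every sufficiently large prime $\ell$, the image of $(\rho_1,\rho_2)$ contains $\SL_2(\F_\ell)\times\SL_2(\F_\ell)$. This is Serre's open image theorem for pairs \cite[Th\'eor\`eme 6]{Se72}, combined with Faltings's isogeny theorem; see also \cite[Lemma 7.1]{Lo16}.

\item[(B)] There is an absolute constant $c>0$ such that, for any number field $L\neq\Q$ and any $x$ with $\log x\ge10\,n_L(\log|d_L|)^2$,
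\[
\pi_L(x)\ll\frac{x}{\log x}+x\exp\left(-c\sqrt{\frac{\log x}{n_L}}\right).
\]
This is the upper bound in \cite[Theorem 1.3]{LaOd77} for the trivial extension $L/L$.

\item[(C)] Under GRH, for any number field $L$ and any $x\ge2$,
\[
\pi_L(x)\ll\frac{x}{\log x}+x^{1/2}\left(\log|d_L|+n_L\log x\right).
\]
This is again due to Lagarias and Odlyzko; see \cite[Th\'eor\`eme 4]{Se81}, applied to $L/L$.

\item[(D)] Under GRH, AHC, and PCC, for any finite Galois extension $J/K$ with group $G$, any $C\subseteq G$ stable under conjugation, and any $x\ge2$,
\[
\pi_C(x,J/K)\ll\frac{|C|}{|G|}\,\frac{x}{\log x}+\left(\frac{|C|}{|G|}\,k(G)\right)^{1/2}x^{1/2}\log\left(M(J/K)\,x\right).
\]
This is the upper bound in \cite[Theorem 1.2]{MuMuWo18}.
\end{enumerate}

In each part of the proof we shall specify a function $y=y(x)$ tending to infinity and take a prime $\ell\equiv1\pmod{12}$ in $[y,2y]$. For large $x$, such a prime exists by the prime number theorem for this progression, and (A) applies to it.

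By (A), the Galois action on each of $X_0$ and $X_1$ is transitive. This is clear for $X_1$. For $X_0$, note that a matrix of rank one is a non-zero column times a non-zero row, and that $\SL_2(\F_\ell)$ is transitive on non-zero vectors.

For $i=0,1$, let $L_i$ be the fixed field of the stabilizer of a point of $X_i$. Then $[L_i:K]=|X_i|$, and $L_i/K$ is unramified at every $\fp\nmid\ell N_1N_2$. The primes of $L_i$ above such a $\fp$ correspond to the cycles of $\Frob_\fp$ on $X_i$, with residue degree over $\fp$ equal to the length of the cycle. In particular, the fixed points correspond to the primes above $\fp$ of norm $\Nr(\fp)$. Summing over $\fp$, we obtain
\begin{equation}\label{key}
\frac{\ell-1}{12}\,\mathcal R_\ell(x)\le\pi_{L_0}(x)+\pi_{L_1}(x).
\end{equation}

Finally, for $L\in\{L_0,L_1\}$ we have
\begin{equation}\label{disc}
n_L\ll\ell^3,\qquad \log|d_L|\ll\ell^3\log\ell.
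\end{equation}
The first bound follows from (\ref{sizes}). For the second, a prime of $L$ with ramification index $e$ over a rational prime $p$ divides the different of $L/\Q$ to a power at most $e-1+e\,v_p(e)$ \cite[Chapter III, Theorem 2.6]{Ne99}. As $p^{v_p(e)}\le n_L$, the prime $p$ contributes at most $n_L\log(p\,n_L)$ to $\log|d_L|$. Only the boundedly many prime divisors of $\ell N_1N_2d_K$ contribute, and (\ref{disc}) follows.

\subsection{Proof of part (i) of Theorem \ref{main}}

Take $y=\delta(\log x)^{1/9}(\log\log x)^{-2/9}$ with a constant $0<\delta<1$, and let $L\in\{L_0,L_1\}$. By (\ref{disc}), for large $x$,
\[
n_L(\log|d_L|)^2\ll\ell^9(\log\ell)^2\ll\delta^9\log x
\qquad\text{and}\qquad n_L\ll(\log x)^{1/3}.
\]
If $\delta$ is small enough, then (B) applies and gives $\pi_L(x)\ll x/\log x$. From (\ref{reduction}) and (\ref{key}) we conclude that
\[
\cF(x)\ll\frac{x}{\ell\log x}+x^{1/2}\ll\frac{x(\log\log x)^{2/9}}{(\log x)^{10/9}}.
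\]

\subsection{Proof of part (ii) of Theorem \ref{main}}

Take $y=x^{1/6}(\log x)^{-2/3}$, and let $L\in\{L_0,L_1\}$. By (C) and (\ref{disc}),
\[
\pi_L(x)\ll\frac{x}{\log x}+\ell^3x^{1/2}\log x\ll\frac{x}{\log x}.
\]
From (\ref{reduction}) and (\ref{key}) we conclude that
\[
\cF(x)\ll\frac{x}{\ell\log x}+x^{1/2}\ll\frac{x^{5/6}}{(\log x)^{1/3}}.
\]

\subsection{Proof of part (iii) of Theorem \ref{main}}

Take $y=x^{1/3}(\log x)^{-4/3}$. Let $G=\Gal(J/K)$ be the image of $\Gal(\overline K/K)$ in $P:=\PGL_2(\F_\ell)\times\PGL_2(\F_\ell)$ under $(\rho_1,\rho_2)$. If $\rho_1(\sigma)$ and $\rho_2(\sigma)$ are both scalar, then they agree up to sign, since their determinants agree. Such a $\sigma$ acts trivially on $X$, so $G$ acts on $X$, with two orbits.

By Burnside's lemma, the mean value of $\Fix$ on $G$ is $2$. Hence the conjugation-stable set $C:=\{g\in G:\Fix(g)\ge(\ell-1)/12\}$ satisfies
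\[
\frac{|C|}{|G|}\le\frac{24}{\ell-1}.
\]
A finite group $H$ has $k(H)|H|$ ordered pairs of commuting elements, so $k(G)|G|\le k(P)|P|$. Since $[P:G]\le4$ by (A), and $\PGL_2(\F_\ell)$ has $\ell+2$ conjugacy classes, we get $k(G)\le4(\ell+2)^2$. Also, $\log M(J/K)\ll\log\ell$, because $|G|<\ell^6$ and $J/K$ is unramified outside $\ell N_1N_2$.

As $\mathcal R_\ell(x)\le\pi_C(x,J/K)$, we conclude from (\ref{reduction}) and (D) that
\[
\cF(x)\ll\frac{x}{\ell\log x}+\ell^{1/2}x^{1/2}\log x\ll x^{2/3}(\log x)^{1/3}.
\]
Theorem \ref{main} is proved. \qed

\begin{remark}
Any wider range for the estimate $\pi_L(x)\ll x/\log x$ improves part (i) directly. By \cite[Theorem 1.1]{ThZa18}, applied to $L/L$, this estimate holds once $x\gg(|d_L|\,n_L^{n_L})^{246}$. We may then take $y=\delta(\log x/\log\log x)^{1/3}$, and the same proof gives, unconditionally,
\[
\cF(x)\ll\frac{x(\log\log x)^{1/3}}{(\log x)^{4/3}}.
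\]
\end{remark}

\section{The isogeny criterion}

As in \cite[Section 5]{CoHiWa24}, the unconditional bound recovers the criterion of \cite{KuPaRa16} for curves without complex multiplication.

\begin{corollary}
Two elliptic curves $E_1$ and $E_2$ over $K$, without complex multiplication, are potentially isogenous exactly when their Frobenius fields agree on a set of primes of positive upper density.
\end{corollary}

\begin{proof}
If the curves are not potentially isogenous, the set has density zero by part (i) of Theorem \ref{main}. If they are, then $\Hom_{\overline K}(E_1,E_2)\simeq\Z$, and $\Gal(\overline K/K)$ acts on this group by a character $\chi$ with values $\pm1$. Thus $E_1$ is isogenous over $K$ to the twist of $E_2$ by $\chi$. For all but finitely many $\fp$, it follows that $a_\fp(E_1)=\pm a_\fp(E_2)$, and so the Frobenius fields agree.
\end{proof}

\end{document}
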